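\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.54cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\curl}{curl}
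\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Failure of Aizenman--Wehr rounding\\ for a class of disordered gradient models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study gradient fields on the triangular lattice whose nearest neighbor weight $e^{-V_e}$ is a mixture of non-centered Gaussians with i.i.d.\ random coefficients. We prove that, at low temperature and weak disorder, the quenched pressure is not differentiable in the mean of the disorder. Thus a first order transition survives in dimension two, and the Aizenman--Wehr theorem does not extend to gradient models. The quenched surface tension is constant on a segment, and for an interval of tilts containing zero there is no shift covariant gradient Gibbs measure with square integrable, ergodic annealed law. For fields with two components the transition occurs for even potentials and zero boundary values. The proof is a Peierls argument for a spin model with a non-summable interaction of both signs. It uses neither reflection positivity nor monotonicity.
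\end{abstract}

\section{Introduction}

A gradient model describes an interface, or the displacement of an elastic solid, by a random function $\varphi$ on a lattice with formal law
\[
\frac1Z\exp\Big(-\sum_{e}V_e\big((\nabla\varphi)_e\big)\Big)\prod_x d\varphi(x).
\]
In the plane the heights are delocalized, and the natural infinite volume objects are Gibbs measures for $\eta=\nabla\varphi$. If $V_e=V$ is uniformly convex, there is exactly one ergodic gradient Gibbs measure for each tilt \cite{FS}. Without convexity first order transitions can occur. Biskup and Koteck\'y \cite{BK} found one when $e^{-V}$ is a mixture of two centered Gaussians; see also \cite{Bu}. Such mixtures, and more general monotone potentials, are studied at zero tilt in \cite{BS,BCS}. The existence of ergodic measures with a prescribed tilt for non-convex $V$ is raised as an open problem in \cite{BCS}.

For random potentials, Cotar and K\"ulske constructed shift covariant gradient Gibbs measures \cite{CK1}. In the uniformly convex case they showed that each tilt carries exactly one with ergodic annealed law \cite{CK2}. In dimension two one may hope that disorder makes convexity unnecessary. Following the prediction of Imry and Ma \cite{IM}, Aizenman and Wehr \cite{AW} proved that in planar short range systems with bounded interactions, a non-degenerate i.i.d.\ field coupled to a local observable makes the quenched pressure differentiable in the mean of that field. Quantitative versions appear in \cite{DHP}. The proof needs boundary conditions to affect the free energy of a box by at most a multiple of its perimeter, so it does not cover gradient models. Buchholz and Cotar \cite{BC} overcame this for mixtures of centered Gaussians at zero tilt, and showed that disorder removes the Biskup--Koteck\'y transition. This leaves the question of whether rounding is a general property of planar gradient models.

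We show that it is not. Our potentials are again Gaussian mixtures with random coefficients, but the Gaussians have different means rather than different variances. The competing phases then have different tilts. A straight wall between them, in the right direction, costs only its length. A bounded droplet of length $L$ and width $W$, however, creates a height mismatch of order $W$, which the surrounding field has to absorb. Its cost is of order $L+W^2\ge (LW)^{2/3}$, while the gain from the disorder is of order $(LW)^{1/2}$. This scaling of the elastic energy is known from variational models of martensite \cite{KM,KK}.

Integrating out $\varphi$ gives a spin model in a random field. Long range order in planar random field models is known for slowly decaying \emph{ferromagnetic} interactions, by work of Ding, Huang and Maia \cite{DHM}; see \cite{ABM} for higher dimensions. As in those papers, we flip the disorder together with the spins, following Ding and Zhuang \cite{DZ}, and we use coarse graining as in \cite{FFS} and multiscale clusters in the spirit of \cite{FrS}. Our interaction is of dipolar type: it has both signs and is not absolutely summable. Removing a contour can therefore raise the energy, because small droplets, which have positive density, may screen it. The main task is to exclude such screening. We take two copies of the system and exchange spins between them on a sparse set, a device related to cluster swapping \cite{Sh}. This produces a system of signs, for which we prove a covariance bound that is uniform in the external field. That proof iterates over all scales the observation that a Gaussian integration can restore convexity \cite{CDM,BB}.

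Section~\ref{sec:model} defines the model and states the results. Section~\ref{sec:spin} introduces the spin model and splits a configuration into a skeleton and a sparse set of defects. Section~\ref{sec:IM} bounds what a skeleton can gain from the disorder, Section~\ref{sec:signs} proves the covariance bound, and Section~\ref{sec:peierls} contains the Peierls argument. In Section~\ref{sec:relation} we return to gradient measures and prove the main theorems.

\section{Disordered gradient measures on the triangular lattice}\label{sec:model}

We realize the triangular lattice as $\Z^2$ with oriented edges $e=(x,x+z)$, $z\in\{e_1,e_2,e_1+e_2\}$. We say that $e$ is \emph{located} at $x$. Let $n\in\{1,2\}$. Fields are maps $\varphi:\Z^2\to\R^n$, and $(\nabla\varphi)_e=\varphi(x+z)-\varphi(x)$. A \emph{form} is an $\R^n$-valued function on edges. A \emph{tilt} $u\in\R^{n\times2}$ is identified with the form $u_e=uz$. Set
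\[
a_e=z_1+z_2\in\{1,2\},\qquad G=\{-1,1\}^n,\qquad \chi(g)=g_1\cdots g_n .
\]
The group $G$ acts on $\R^n$ componentwise, and $\one$ is its identity. For $g\in G$ the form $ag=(a_eg)_e$ is a tilt of rank one.

The disorder $(\xi_e)$ is i.i.d., with law $\P$ and expectation $\E$. We assume that $\xi_e$ is the image of a standard Gaussian under an odd $1$-Lipschitz map. Examples are the standard Gaussian and the uniform law on $[-1,1]$. We use this only through the symmetry of the law and the Gaussian concentration inequality \cite{BLM}
\begin{equation}\label{eq:conc}
\E\, e^{\Phi-\E\Phi}\le e^{\lambda^2/2}\qquad\text{if $\Phi$ is $\lambda$-Lipschitz for the Euclidean norm.}
\end{equation}
For $\beta>0$, $\eps\ge0$ and $h\in\R$ we define the potentials by
\begin{equation}\label{eq:V}
e^{-V_e^\xi(t)}=\sum_{g\in G}e^{\beta(h+\eps\xi_e)\chi(g)}\,e^{-\frac\beta2|t-a_eg|^2},\qquad t\in\R^n .
\end{equation}
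They are smooth, grow quadratically and have uniformly bounded second derivatives. For $n=1$ the weight is proportional to
\[
p_e\,e^{-\frac\beta2(t-a_e)^2}+(1-p_e)\,e^{-\frac\beta2(t+a_e)^2}
\]
with i.i.d.\ $p_e\in(0,1)$. For $n=2$ every $V_e^\xi$ is even.

\begin{definition}[Shift covariant gradient Gibbs measure]
A probability measure on gradient fields $\eta=\nabla\varphi$ is a gradient Gibbs measure for $\xi$ if, for every finite $\Lambda$, it is invariant under resampling $\varphi$ in $\Lambda$ with density proportional to $\exp(-\sum_{e\cap\Lambda\ne\emptyset}V^\xi_e((\nabla\varphi)_e))$. A measurable family $\xi\mapsto\mu[\xi]$, almost all of whose members have this property, is shift covariant if shifting $\xi$ shifts $\mu[\xi]$. The annealed measure $\E\mu[\xi]$ is then shift invariant, and the mean of $\eta$ under it is called the tilt.
\end{definition}

\begin{definition}[Quenched surface tension and pressure]
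Let $\Lambda_N=\{0,\dots,N\}^2$, and let $E_N$ be the set of edges located in $\{0,\dots,N-1\}^2$. Let $Z_N^u$ be the integral of $\prod_{e\in E_N}e^{-V_e^\xi((\nabla\varphi)_e)}$ over the fields on $\Lambda_N$ with $\varphi(x)=ux$ on $\partial\Lambda_N$. Let $c_N$ be the same integral for the potential $\frac\beta2|t|^2$ and $u=0$. We set
\[
\sigma(u,h)=-\lim_{N\to\infty}N^{-2}\,\E\log (Z_N^u/c_N),\qquad p(h)=-\min_u\sigma(u,h).
\]
\end{definition}

Lemma~\ref{le:limit} shows that the limit exists and that $p$ is the quenched pressure for periodic boundary conditions on $\eta$.

\begin{theorem}\label{th:main}
There are $\beta_0,c_0>0$ such that the following holds for $n\in\{1,2\}$, $\beta\ge\beta_0$ and $0\le\eps\le c_0/\sqrt{\log\beta}$.
\begin{enumerate}
\item[(a)] For all $h$ we have $p(h)\ge p(0)+2\beta|h|$. In particular $p$ is not differentiable at $0$.
\item[(b)] Every tilt $u=t\,ag$ with $g\in G$ and $|t|\le 9/10$ minimizes $\sigma(\cdot,0)$.
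\item[(c)] Let $h=0$ and let $u$ be as in (b), for instance $u=0$. There is no shift covariant gradient Gibbs measure of tilt $u$ whose annealed measure is ergodic and has finite second moments.
\end{enumerate}
\end{theorem}

In part (a) the system chooses its tilt. The next result shows that fixing the tilt and requiring even potentials, as in \cite{BC}, does not restore rounding.

\begin{theorem}\label{th:even}
Let $n=2$ and let $\beta,\eps$ be as in Theorem~\ref{th:main}. Then $\sigma(0,h)\le\sigma(0,0)-2\beta|h|$ for all $h$. Thus the quenched free energy with zero boundary values is not differentiable at $h=0$.
\end{theorem}

Both theorems are proved in Section~\ref{sec:relation}.

\begin{remark}
The parameter $h$ is the mean of a random field coupled to a bounded local observable, which is the situation of \cite{AW}. The slope $2\beta$ should be compared with the trivial upper bound $3\beta$. We use triangles because they force a wall between two phases to cost energy. We do not decide whether a scalar nearest neighbor example exists on the square lattice, nor whether Theorem~\ref{th:even} has a scalar analogue.
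\end{remark}

Throughout, $C$ denotes absolute constants, $\beta$ is larger than an absolute constant, $\eps\le1$, and
\[
\delta=\beta^{-4}.
\]
Terms $o(N^2)$ refer to $N\to\infty$ with all other parameters fixed. They are uniform in the configurations.

\section{The disordered spin model}\label{sec:spin}

Until Section~\ref{sec:relation} we take $h=0$ and work on the torus $T=(\Z/N\Z)^2$, with edge set $E$ and $N$ large. Distances are graph distances, $B(x,r)$ is a ball, and $B(e,r)$ is the ball around the location of $e$. Norms and scalar products are those of $\ell^2$.

The divergence of a form at $x$ is the sum over outgoing edges minus the sum over incoming edges. Its curl on a triangle is the sum over the two axis edges minus the value on the diagonal. The space $\cC$ of curl free forms is the orthogonal sum of the tilts and the gradients of periodic fields. Let $P$ be the orthogonal projection onto $\cC^\perp$. It acts componentwise, and
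\begin{equation}\label{eq:P}
\dv Pf=0,\qquad \curl Pf=\curl f,\qquad P(ag)=0\quad(g\in G).
\end{equation}
The periodic gradient model has density proportional to $\prod_ee^{-V_e^\xi(\eta_e)}$ on $\cC$. If we expand \eqref{eq:V} and integrate out $\eta$, the mixing variables $\kappa\in G^E$ have the law
\[
\mu_\xi(\kappa)=\frac{w_\xi(\kappa)}{Z(\xi)},\qquad
w_\xi(\kappa)=\exp\Big(-\frac\beta2\|P(a\kappa)\|^2+\beta\eps\sum_e\xi_e\chi(\kappa_e)\Big).
\]
Note that
\begin{equation}\label{eq:sym}
w_\xi(g\kappa)=w_{\chi(g)\xi}(\kappa),\qquad g\in G .
\end{equation}

For a vertex set $U$ let $E(U)$ be the set of edges with at least one endpoint in $U$, and let $\|f\|_U$ be the norm of $f$ on $E(U)$. A form is \emph{harmonic on $U$} if its divergence vanishes on $U$ and its curl vanishes on all triangles with three vertices in $U$. Such a form is locally the gradient of a harmonic function. Hence the functions $x\mapsto f_{(x,x+z)}$ are harmonic at distance more than $3$ from $U^c$. Harmonic functions on a ball satisfy the mean value inequality $|\psi(x)|^2\le Cr^{-2}\sum_{B(x,r)}|\psi|^2$; see \cite{CG}. So there is an absolute constant $C_0\ge1$ with
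\begin{equation}\label{eq:interior}
\|f\|_{B(x,r')}\le C_0\frac{r'}{r}\|f\|_{B(x,r)}\qquad\text{if $f$ is harmonic on $B(x,r)$ and $1\le r'\le r\le N/4$.}
\end{equation}
For a vertex set $\Gamma$ let $\cH_\Gamma$ be the space of forms harmonic on $T\setminus\Gamma$, and let $\Pi_\Gamma$ be the orthogonal projection onto it. The space $\cH_\emptyset$ consists of the tilts.

For $s\in G^E$ let $\partial s$ be the set of vertices whose six edges do not all carry the same spin, and let
\[
q(s)=\|P(as)\|^2\le CN^2 .
\]

\begin{lemma}\label{le:algebra}
Let $s\in G^E$, $\Gamma=\partial s$, $\cH=\cH_\Gamma$ and $\Pi=\Pi_\Gamma$. Let $A=\{e:s_e=g\}$ for some $g\in G$.
\begin{enumerate}
\item[(i)] $|\Gamma|\le Cq(s)$, $\dim\cH\le C(q(s)+1)$ and $P(as)\in\cH$.
\item[(ii)] Multiplication by $s$ and by the indicator $1_A$ commutes with $\Pi$.
\item[(iii)] For every form $f$ we have $|(f,(sPs-P)f)|\le\|\Pi f\|^2$ and $\|1_AP1_{A^c}f\|\le\|\Pi f\|$.
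\end{enumerate}
\end{lemma}

\begin{proof}
The curl of $as$ vanishes on triangles where $s$ is constant and has modulus at least $2$ on all others. Every point of $\Gamma$ lies on a triangle of the second kind, and every such triangle meets $\Gamma$. By \eqref{eq:P} this gives $|\Gamma|\le Cq(s)$ and $P(as)\in\cH$. An element of $\cH$ is determined, up to a tilt, by its divergence on $\Gamma$ and its curl on the triangles meeting $\Gamma$. This proves (i).

Let $M$ be multiplication by $s$ or by $1_A$. It commutes with the divergence outside $\Gamma$ and with the curl on triangles avoiding $\Gamma$. So the symmetric operator $M$ preserves $\cH$, which is (ii). By \eqref{eq:P}, the range of $MP-PM$ lies in $\cH$. Being antisymmetric, this operator also vanishes on $\cH^\perp$. Now (iii) follows, because $sPs-P=(sP-Ps)s$ and $1_AP1_{A^c}=1_A(1_AP-P1_A)$ both have norm at most one.
\end{proof}

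We next fix the scales. Let $K=8C_0$ and let $\alpha=\lceil1+21\log_2K\rceil$. Put
\[
\ell_1=\lceil\beta\rceil,\qquad r_j=\ell_j^{\alpha},\qquad R_j=\ell_j^{2\alpha},\qquad \ell_{j+1}=\ell_j^{6\alpha}.
\]
Let $J$ be the largest index with $\ell_{J+3}\le N$, so that $J\to\infty$ with $N$.

\begin{definition}[Sparse sets]
Let $k\in\{1,2\}$. A set $X\subset E$ is \emph{$k$-sparse off $\Gamma$} if $X=X_1\cup\dots\cup X_J$, where at most $k\ell_j^3$ edges of $X_j$ are located in any ball of radius $\ell_{j+1}$, and $B(e,R_j)\cap\Gamma=\emptyset$ for $e\in X_j$. We write $\cS(\Gamma)$ for the set of $\tau\in G^E$ whose \emph{defect set} $\{e:\tau_e\ne\one\}$ is $1$-sparse off $\Gamma$, and $\cS=\cS(\emptyset)$.
\end{definition}

Sparseness passes to subsets, and a union of two $1$-sparse sets is $2$-sparse. Since $|X_j|\le C\ell_j^3N^2/\ell_{j+1}^2$,
\begin{equation}\label{eq:density}
\text{every $\tau\in\cS$ has at most $\delta N^2$ defects.}
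\end{equation}

\begin{definition}[Skeletons]
The \emph{$j$-clusters} of a vertex set are its connected components when points at distance at most $4\ell_{j+1}$ are joined. We call $s\in G^E$ a \emph{skeleton} if, for each $j\le J$, every $j$-cluster of $\partial s$ has more than $\ell_j$ points. The set of skeletons is $\cA$. It contains the constant configurations.
\end{definition}

\begin{lemma}\label{le:decomp}
Every $\kappa\in G^E$ can be written as $\kappa=s\tau$ with $s\in\cA$ and $\tau\in\cS(\partial s)$.
\end{lemma}

\begin{proof}
The edges of $T$ are the sites of the medial lattice, in which two edges are adjacent if they are consecutive around a vertex. Consider the usual Peierls contours, on this lattice, of each of the $n$ components of a configuration $s$. Each broken medial bond is attached to a vertex of $T$, and $\partial s$ is the set of these vertices. The vertices belonging to one contour form a connected set. Hence the contours attached to a $j$-cluster with at most $\ell_j$ points have diameter at most $\ell_j$ and are contractible. Flipping their interiors removes the cluster from $\partial s$ and leaves the rest of $\partial s$ unchanged. It changes at most $C\ell_j^2\le\ell_j^3$ spins, all within distance $2\ell_j$ of the cluster.

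Start from $s^0=\kappa$. For $j=1,\dots,J$ obtain $s^j$ from $s^{j-1}$ by removing in this way all $j$-clusters with at most $\ell_j$ points. Let $X_j$ be the set of edges changed in step $j$. Distinct $j$-clusters are more than $4\ell_{j+1}$ apart. So a ball of radius $\ell_{j+1}$ sees changes from at most one of them, and $X_j$ is at distance more than $R_j$ from $\partial s^j$. Later steps remove whole $j$-clusters only. Therefore $s=s^J$ and $\tau=s\kappa$ are as required.
\end{proof}

Define
\begin{equation}\label{eq:defZ}
Z_\cS(\xi)=\sum_{\tau\in\cS}w_\xi(\tau),\quad Z_s(\xi)=\sum_{\tau\in\cS(\partial s)}w_\xi(s\tau),\quad
\Delta=\log\frac Z{Z_\cS},\quad\Delta_s=\log\frac Z{Z_s}.
\end{equation}
Then $\Delta,\Delta_s\ge0$, and $\sum_{s\in\cA}e^{-\Delta_s}\ge1$ by Lemma~\ref{le:decomp}. Our goal is to show that $\E\Delta=o(N^2)$.

\section{Imry--Ma bound for skeletons}\label{sec:IM}

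Let $\cA_Q=\{s\in\cA:q(s)\le Q\}$. In part (ii) of the next lemma, a bound on the perimeter alone would give $W^{-1}$ in place of $W^{-3/2}$. The chaining sum in Lemma~\ref{le:IM} would then diverge. This is the point at which the elastic energy defeats the Imry--Ma argument.

\begin{lemma}\label{le:entropy}
The following bounds hold uniformly in $Q$.
\begin{enumerate}
\item[(i)] $\log|\cA_Q|\le CQ\log\beta+o(N^2)$. Consequently $\sum_{s\in\cA}e^{-\beta q(s)/16}\le e^{o(N^2)}$.
\item[(ii)] For each fixed integer $W\ge1$, the set $\cA_Q$ can be partitioned into at most
\[
\exp\big(CQW^{-3/2}\log(\beta W)+o(N^2)\big)
\]
classes, each of diameter at most $CWQ$ in the Hamming distance.
\end{enumerate}
\end{lemma}

\begin{proof}
We use repeatedly that, for real $M\ge1$ and $k\ge0$, a set with at most $Mk$ elements has at most $(eM)^k$ subsets of size at most $k$.

For $j\le J$ partition $T$ into boxes with sides between $\ell_{j+2}$ and $2\ell_{j+2}$. Let $\cB_j(s)$ be the set of boxes meeting $\partial s$. If $s$ is a skeleton, every point of $\partial s$ has more than $\ell_j$ points of $\partial s$ within distance $4\ell_j\ell_{j+1}$. So $\partial s$ is covered by at most $|\partial s|/\ell_j$ balls of twice this radius, and $|\cB_j(s)|\le CQ/\ell_j$ on $\cA_Q$. There are $e^{o(N^2)}$ choices for $\cB_J$. Given $\cB_{i+1}$, the elements of $\cB_i$ are among at most $C\ell_{i+3}^2|\cB_{i+1}|$ known boxes. Therefore
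\begin{equation}\label{eq:boxes}
\log\#\{\cB_j(s):s\in\cA_Q\}\le\sum_{i\ge j}\frac{CQ\log\ell_i}{\ell_i}+o(N^2)\le\frac{CQ\log\ell_j}{\ell_j}+o(N^2).
\end{equation}
Given $\cB_1$, the set $\partial s$ consists of at most $CQ$ out of $CQ\ell_3^2$ known points. A non-constant $s$ is determined by $\partial s$ and its values on $E(\partial s)$. This proves the first claim in (i). The second follows by summing over integers $Q\le CN^2$.

For (ii) we treat each component of $s$ separately. Let $s_x\in\{-1,1\}$ be its value on the edge $(x,x+e_2)$. Put $e_0=e_1-e_2$ and $L=\lceil W^{3/2}\rceil$. We claim that
\begin{equation}\label{eq:translate}
\#\{x:s_{x+ie_0+ke_2}\ne s_x\}\le CWQ\qquad\text{for }|i|\le4L,\ |k|\le4W .
\end{equation}
If $s_{x+e_2}\ne s_x$, then $x+e_2\in\partial s$. This proves the case $i=0$, and it remains to treat $k=0$. The corresponding component $\eta$ of $as-P(as)$ is curl free. So it is the gradient of a function $\varphi$ on $\Z^2$ with periodic increments. We have
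\[
\varphi(x+e_0)-\varphi(x)=\eta_{(x,x+e_1)}-\eta_{(x+e_0,x+e_1)} .
\]
Both edges have $a_e=1$, and they carry the same spin unless $x+e_1\in\partial s$. Hence $\sum_{x\in T}|\varphi(x+e_0)-\varphi(x)|^2\le CQ$. Let $\hat s_x=(\varphi(x+We_2)-\varphi(x))/W$. The case $i=0$ and the bound $\|P(as)\|^2\le Q$ give $\sum_x|\hat s_x-s_x|^2\le CWQ$. Moreover
\[
\sum_x|\hat s_{x+ie_0}-\hat s_x|^2\le C\frac{i^2}{W^2}Q\le CWQ .
\]
This proves \eqref{eq:translate}.

In the coordinates given by the basis $(e_0,e_2)$, partition $T$ into a grid of cells with side lengths in $[L,2L]$ and $[W,2W]$. On each cell let $\bar s$ be a majority value of $s_x$. By \eqref{eq:translate}, there are at most $CLW\cdot WQ$ pairs $x,y$ in equal or adjacent cells with $s_x\ne s_y$. A point with $s_x\ne\bar s$ belongs to at least $LW/2$ such pairs, so there are at most $CWQ$ such points. Outside $\partial s$ the three edges located at $x$ carry the same spin. Hence two elements of $\cA_Q$ with the same $\bar s$ in every component differ on at most $CWQ$ edges.

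It remains to count the functions $\bar s$. Two adjacent cells with different $\bar s$ account for at least $(LW)^2/4$ of the above pairs. So there are at most $CQ/L$ such pairs of cells, and they determine $\bar s$ up to a sign. Each of them lies within distance $CL$ of $\partial s$. Let $j$ be minimal with $\ell_j\ge L$. Then $j\le J$ for large $N$, and $\log\ell_{j+2}\le C\log(\beta W)$. Given $\cB_j(s)$, the pairs are among at most $(CQ/L)\ell_{j+2}^2$ known ones. Together with \eqref{eq:boxes} this proves (ii).
\end{proof}

\begin{lemma}\label{le:IM}
Let $\eps\le c_0/\sqrt{\log\beta}$ with $c_0$ small, and let $\rho>0$. With $\P$-probability tending to one,
\[
\log Z_\cS(\chi(s)\xi)-\log Z_\cS(\xi)\le\frac\beta{16}q(s)+\rho N^2\qquad\text{for all }s\in\cA .
\]
\end{lemma}

\begin{proof}
Denote the left side by $Y_s$. We bound its increments as in \cite{DZ}. Let $I=\{e:\chi(s_e)\ne\chi(s'_e)\}$. Given $\xi$ outside $I$, the difference $Y_s-Y_{s'}$ is an odd function of $\xi_I$ with Lipschitz constant $2\beta\eps|I|^{1/2}$. By \eqref{eq:conc}, the process $Y$ has subgaussian increments for the metric $2\beta\eps\,d$, where $d^2$ is the Hamming distance. Also $Y_\one=0$. Let $\mathcal N(t)$ be the covering number of $\cA_Q$ at radius $t$ for $d$. Dudley's inequality \cite{BLM} states that
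\[
\E\max_{\cA_Q}Y_s\le C\beta\eps\int_0^{\sqrt3N}\sqrt{\log\mathcal N(t)}\,dt .
\]
Take $Q=\gamma N^2$ with $\gamma>0$ fixed, and split the integral at the points $\sqrt{CWQ}$. The number of values of $W$ that occur is independent of $N$. Lemma~\ref{le:entropy} gives
\[
\E\max_{\cA_Q}Y_s\le C\beta\eps Q\Big(\sqrt{\log\beta}+\sum_{W\ge1}W^{-5/4}\sqrt{\log(\beta W)}\Big)+o(N^2)\le\frac\beta{16}Q+o(N^2).
\]
The maximum is $C\beta N$-Lipschitz in $\xi$, so it differs from its mean by $o(N^2)$ in probability. Apply this to the finitely many multiples $\gamma$ of $\rho/\beta$ needed to cover the range of $q/N^2$.
\end{proof}

\section{Covariance estimates for sparse sign systems}\label{sec:signs}

Let $X$ be $2$-sparse off $\Gamma$. Fix vectors $d_e\in\R^n$ with $0<|d_e|\le3$ for $e\in X$. In this section $D$ ranges over the forms with $D_e=\pm d_e$ on $X$ and $D_e=0$ elsewhere. For a form $y$ let
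\[
\nu_y(D)\propto\exp\big(-\beta\|PD\|^2+(y,D)\big).
\]

\begin{proposition}\label{pr:signs}
For all forms $y,f'$ and all $f\in\cH_\Gamma$,
\begin{equation}\label{eq:cov}
|\Cov_{\nu_y}((f,D),(f',D))|\le\delta\|f\|\,\|f'\| .
\end{equation}
Moreover,
\begin{equation}\label{eq:expmoment}
\log\nu_y\Big(\exp\frac{\|\Pi_\Gamma D\|^2}{8\delta}\Big)\le\dim\cH_\Gamma+\delta\|y\|^2 .
\end{equation}
\end{proposition}

The proof is an induction over the scales, for which we localize the measure. For $U\subsetneq T$ let $\cG_U$ be the space of gradients of fields supported in $U$, and let $\cG_T=\cC$. Let $P_U$ be the orthogonal projection onto $\cG_U$. Given $X'\subset X$, let $\nu_{U,y}$ be the measure on the signs in $X'\cap E(U)$, with $D=0$ elsewhere, proportional to $\exp(\beta\|P_UD\|^2+(y,D))$. Since $\|D\|$ is constant, $\nu_{T,y}=\nu_y$ when $X'=X$. The measure $\nu_{U,y}$ is the marginal of a joint law, denoted by the same symbol, with density proportional to
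\[
\exp\Big(-\frac{\|\zeta\|^2}{4\beta}+(y+\zeta,D)\Big),\qquad\zeta\in\cG_U .
\]
Call $U$ \emph{good for $X'$} if
\[
|\Cov_{\nu_{U,y}}((f,D),(f',D))|\le\delta\|f\|_U\|f'\|_U
\]
for all $y,f'$ and all $f$ harmonic on $U$. Call $U$ and $U'$ \emph{separated} if $E(U)\cap E(U')=\emptyset$. We write $\partial_f$ for the derivative in $y$ in the direction $f$.

\begin{lemma}\label{le:step}
Let $V_1,\dots,V_k\subset U$ be pairwise separated and good for $X'$. Let $V\subsetneq T$ be their union, and assume $X'\cap E(U)\subset E(V)$. Let $\zeta'$ be the component of $\zeta$ in $\cG_U\ominus\cG_V$.
\begin{enumerate}
\item[(i)] Given $\zeta'$, the pairs $(P_{V_i}\zeta,\,1_{E(V_i)}D)$ are independent with laws $\nu_{V_i,y+\zeta'}$.
\item[(ii)] Let $\Psi$ be smooth with bounded gradient, and suppose $|\partial_f\Psi|\le\lambda\|f\|$ for all $f$ harmonic on $V$. Then $\bar\Psi(y)=\nu_{U,y}(\Psi(y+\zeta'))$ satisfies, for every $f'$,
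\[
|\partial_{f'}\bar\Psi|\le\sup|\partial_{f'}\Psi|+\tfrac14\lambda\|f'\|_U .
\]
\item[(iii)] If $f$ is harmonic on $V$, then $|\Cov_{\nu_{U,y}}((f,D),(f',D))|\le2\delta\|f\|_V\|f'\|_U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because the spaces $\cG_{V_i}$ are supported on the disjoint sets $E(V_i)$. Let $\Phi(y)$ be the sum of the logarithmic partition functions of the $\nu_{V_i,y}$. By goodness and the Cauchy--Schwarz inequality,
\[
|\partial_f\partial_{f'}\Phi|\le\delta\|f\|_V\|f'\|_V\qquad\text{if $f$ is harmonic on $V$.}
\]
Every element of $\cG_U\ominus\cG_V$ is harmonic on $V$. The density of $\zeta'$ is proportional to $\exp(-\|\zeta'\|^2/(4\beta)+\Phi(y+\zeta'))$. The Hessian of its negative logarithm is therefore at least $1/(2\beta)-\delta\ge1/(4\beta)$. By the Brascamp--Lieb inequality \cite{BL}, a $1$-Lipschitz function of $\zeta'$ has variance at most $4\beta$. Now
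\[
\partial_{f'}\bar\Psi(y)=\nu_{U,y}\big(\partial_{f'}\Psi(y+\zeta')\big)+\Cov_{\nu_{U,y}}\big(\Psi(y+\zeta'),\partial_{f'}\Phi(y+\zeta')\big).
\]
The two functions in the covariance have Lipschitz constants at most $\lambda$ and $\delta\|f'\|_U$ in $\zeta'$. Since $4\beta\delta\le1/4$, this gives (ii). For (iii) take $\Psi=\partial_f\Phi$ and $\lambda=\delta\|f\|_V$. Then $\bar\Psi(y)=\nu_{U,y}((f,D))$ by (i).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:signs}]
We may assume that the sets $X_j$ are disjoint. Put $X_{\le j}=X_1\cup\dots\cup X_j$.

\emph{Step 1: blocks.} Let $\Omega_j=\bigcup_{i\le j}\bigcup_{e\in X_i}B(e,R_i)$ and $\Omega_0=\emptyset$. We show by induction that the connected components of $\Omega_j$ have diameter at most $\ell_{j+1}/2$. Otherwise, take a path in $\Omega_j$ and stop it when its distance from its starting point first exceeds $\ell_{j+1}/2$. It meets at most $2\ell_j^3$ of the balls $B(e,R_j)$ with $e\in X_j$. By the induction hypothesis, each of its points is within distance $\ell_j$ of one of these balls. Hence $\ell_{j+1}/2\le2\ell_j^3(2R_j+2\ell_j+1)$, which is false.

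Call $U$ \emph{$j$-closed} if every component of $\Omega_j$ is contained in $U$ or separated from it. The \emph{$j$-closure} of a set is obtained by adding the components of $\Omega_j$ not separated from it. It is $j$-closed and lies within distance $\ell_{j+1}$ of the set. The \emph{$j$-blocks} are the components of the $(j-1)$-closure of $\bigcup_{e\in X_j}B(e,r_j)$. They are $(j-1)$-closed and contained in $\bigcup_{e\in X_j}B(e,2r_j)\subset\Omega_j$. Let $\cV_j$ be the union of all $i$-blocks with $i\le j$. A component of $\cV_j$ is either a $j$-block, or a component of $\cV_{j-1}$ that touches no edge of $X_j$. We prove by induction:
\begin{equation}\label{eq:H}
\text{every component of $\cV_j$ is good for $X_{\le j}$.}
\end{equation}
For $j=0$ there is nothing to prove.

\emph{Step 2: closed sets.} Assume \eqref{eq:H} for $j$. Let $U$ be $j$-closed, and let $f$ be harmonic on $U\cap\Omega_j$. Then $V=U\cap\cV_j$ is a union of components of $\cV_j$, and $X_{\le j}\cap E(U)\subset E(V)$. The set $V$ is covered by the balls $B(e,2r_i)$ with $i\le j$, $e\in X_i$ and $B(e,R_i)\subset U$. For fixed $i$, an edge belongs to at most $2\ell_i^3$ of the sets $E(B(e,R_i))$. By \eqref{eq:interior},
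\[
\|f\|_V^2\le C\sum_i\ell_i^3(r_i/R_i)^2\|f\|_U^2\le\tfrac1{16}\|f\|_U^2 .
\]
So Lemma~\ref{le:step}(iii) gives, for the signs in $X_{\le j}$,
\begin{equation}\label{eq:closed}
|\Cov_{\nu_{U,y}}((f,D),(f',D))|\le\tfrac\delta2\|f\|_U\|f'\|_U .
\end{equation}

\emph{Step 3: the field acting on a new sign.} Assume \eqref{eq:H} for $j-1$, and write $\ell=\ell_j$. Let $U$ be a $j$-block and $e\in X_j\cap E(U)$, so that $B(e,r_j)\subset U$. In this step all measures refer to $X'=X_{\le j-1}$. For a $(j-1)$-closed set $U'\subset U$ with $e\in E(U')$ define
\[
\Psi_{U'}(y)=\nu_{U',y}\big(d_e\cdot(y+\zeta)_e\big)=d_e\cdot\big(y+2\beta P_{U'}\nu_{U',y}(D)\big)_e .
\]
Let $\lambda(U')$ be the smallest number with $|\partial_f\Psi_{U'}|\le\lambda(U')\|f\|_{U'}$ for all $y$ and all $f$ harmonic on $U'$.

Let $U'\subset U''$ be two such sets. By \eqref{eq:closed}, $U'$ is good. We apply Lemma~\ref{le:step} in $U''$, taking as the $V_i$ the set $U'$ and the components of $\cV_{j-1}$ in $U''\setminus U'$. Part (i) shows that $\bar\Psi_{U'}=\Psi_{U''}$. Part (ii) then gives
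\begin{equation}\label{eq:propagate}
|\partial_{f'}\Psi_{U''}|\le\sup|\partial_{f'}\Psi_{U'}|+\tfrac14\lambda(U')\|f'\|_{U''}\qquad\text{for every }f'.
\end{equation}

For $0\le k\le k_*=\lfloor\log_K(r_j/\ell)\rfloor$ let $U_k$ be the $(j-1)$-closure of $B(e,K^k\ell)$. Then $U_k\subset U\cap B(e,2K^k\ell)$. Under $\nu_{U_0,y}$ we have $\|D\|^2\le C\ell^2$, which also bounds the covariance matrix of $D$. As $\beta\le\ell$, it follows that $|\partial_{f'}\Psi_{U_0}|\le\ell^4\|f'\|_{U_0}$ for every $f'$. If $f$ is harmonic on $U_{k+1}$, then $\|f\|_{U_k}\le\frac14\|f\|_{U_{k+1}}$ by \eqref{eq:interior} and the choice of $K$. So \eqref{eq:propagate} yields $\lambda(U_{k+1})\le\lambda(U_k)/2$. By the choice of $\alpha$ we have $2^{-k_*}\le\ell^{-20}$. Applying \eqref{eq:propagate} to the pairs $U_0\subset U$ and $U_{k_*}\subset U$, we obtain
\begin{equation}\label{eq:sensitivity}
|\partial_{f'}\Psi_U|\le2\ell^4\|f'\|_U\ \text{ for all $f'$},\qquad
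|\partial_f\Psi_U|\le2\ell^{-16}\|f\|_U\ \text{ for $f$ harmonic on $U$.}
\end{equation}

\emph{Step 4: adding the new signs.} The set $I=X_j\cap E(U)$ has at most $2\ell^3$ elements, by the diameter bound of Step 1. For $t\in[-1,1]^I$ let $D^t$ equal $t_ed_e$ on $I$ and zero elsewhere. Let
\[
\Theta(t,y)=\log\sum_{D'}\exp\big(\beta\|P_U(D^t+D')\|^2+(y,D^t+D')\big),
\]
where the sum is over the signs in $X_{\le j-1}\cap E(U)$. Then $\partial_{t_e}\Theta=\Psi_U(y+2\beta P_UD^t)$, with $\Psi_U$ the function associated with $e$ in Step 3.

Consider $\nu_{U,y}$ for $X_{\le j}$, and condition on the signs $t\in\{-1,1\}^I$. The remaining signs have the law $\nu_{U,y+2\beta P_UD^t}$ for $X_{\le j-1}$. So the conditional covariance obeys \eqref{eq:closed}. The conditional means of $(f,D)$ and $(f',D)$ are $\partial_f\Theta$ and $\partial_{f'}\Theta$. By \eqref{eq:sensitivity}, their oscillations in $t$ are at most $8\ell^{-13}\|f\|_U$ and $8\ell^7\|f'\|_U$. Since $64\ell^{-6}\le\delta/2$, the law of total covariance shows that $U$ is good for $X_{\le j}$. The components of $\cV_j$ that are not $j$-blocks carry no new signs. This proves \eqref{eq:H}.

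\emph{Step 5: conclusion.} Since $\Omega_J\cap\Gamma=\emptyset$, the bound \eqref{eq:closed} with $j=J$ and $U=T$ gives \eqref{eq:cov}. By symmetry $\nu_0(D)=0$. Integrating \eqref{eq:cov} along segments in $y$ gives
\[
\|\Pi_\Gamma\nu_y(D)\|\le\delta\|y\|,\qquad\log\nu_y\big(e^{(f,D-\nu_y(D))}\big)\le\tfrac\delta2\|f\|^2\quad(f\in\cH_\Gamma).
\]
Exponentiate the second bound and average it over a centered Gaussian $f\in\cH_\Gamma$ with covariance $(2\delta)^{-1}$. This gives
\[
\nu_y\Big(\exp\frac{\|\Pi_\Gamma(D-\nu_y(D))\|^2}{4\delta}\Big)\le2^{\frac12\dim\cH_\Gamma},
\]
and \eqref{eq:expmoment} follows.
\end{proof}

\section{Peierls argument for the spin model}\label{sec:peierls}

Sign systems appear when two copies of the spin model are compared.

\begin{lemma}\label{le:two}
Let $\Gamma\subset T$, $A\subset E$ and $\xi^1,\xi^2\in\R^E$. Let $\cK^1,\cK^2\subset G^E$ be non-empty. Let $\langle\cdot\rangle$ be the expectation for independent $\kappa^i$ with laws $\mu_{\xi^i}(\cdot\,|\,\cK^i)$, and put $D=a(\kappa^1-\kappa^2)/2$. Let $k$ be the least number of edges whose removal makes $\{e\in A:D_e\ne0\}$ $2$-sparse off $\Gamma$. Then
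\[
\langle\|\Pi_\Gamma1_AD\|^2\rangle\le C\langle k\rangle+C\delta\Big(\|\xi^1-\xi^2\|^2+\langle\|1_AP1_{A^c}D\|^2\rangle+\dim\cH_\Gamma-\sum_{i=1}^2\log\mu_{\xi^i}(\cK^i)\Big).
\]
\end{lemma}

\begin{proof}
We first work with the unconditioned measure $\mu_{\xi^1}\otimes\mu_{\xi^2}$. Let $X$ be a largest subset of $\{e\in A:D_e\ne0\}$ that is $2$-sparse off $\Gamma$, chosen as a function of this set. Condition on the unordered pairs $\{\kappa^1_e,\kappa^2_e\}$ for all $e$, which determine $X$, and on the ordered pairs outside $X$. What remains random is the sign of $D_e$ for $e\in X$, where $1\le|D_e|\le3$. We have
\[
\tfrac12\|P(a\kappa^1)\|^2+\tfrac12\|P(a\kappa^2)\|^2=\tfrac14\|P(a\kappa^1+a\kappa^2)\|^2+\|PD\|^2,
\]
and the first term on the right is fixed by the conditioning. The part of the disorder term that is not fixed is $\frac12\beta\eps\sum_{e\in X}(\xi^1_e-\xi^2_e)(\chi(\kappa^1_e)-\chi(\kappa^2_e))$. Each summand changes sign with $D_e$, so it can be written as a linear function of $D_e$. Hence $1_XD$ has conditional law $\nu_y$, for a form $y$ fixed by the conditioning, and
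\[
\|y\|\le\beta\|\xi^1-\xi^2\|+2\beta\|1_XP1_{X^c}D\|\le\beta\|\xi^1-\xi^2\|+2\beta\|1_AP1_{A^c}D\|+6\beta\sqrt k .
\]
By \eqref{eq:expmoment}, the variable $\exp(\|\Pi_\Gamma1_XD\|^2/(8\delta)-\delta\|y\|^2-\dim\cH_\Gamma)$ has mean at most one. Restrict this mean to $\cK^1\times\cK^2$ and apply Jensen's inequality. We get
\[
\langle\|\Pi_\Gamma1_XD\|^2\rangle\le8\delta\Big(\delta\langle\|y\|^2\rangle+\dim\cH_\Gamma-\sum_i\log\mu_{\xi^i}(\cK^i)\Big).
\]
Finally use $\delta\beta^2\le1$ and $\|1_AD-1_XD\|\le3\sqrt k$.
\end{proof}

Let $\langle\cdot\rangle_\xi$ be the expectation over $\tau\in\cS$ with weights $w_\xi(\tau)$. For a skeleton $s$ let $\langle\cdot\rangle_{s,\xi}$ be the expectation over $\tau\in\cS(\partial s)$ with weights $w_\xi(s\tau)$. The measure $\E\langle\cdot\rangle_\xi$ is invariant under translations, under the reflection exchanging $e_1$ and $e_2$, and under permutations of the $n$ components. So the mean of $\tau_e$ is $m_1\one$ on axis edges and $m_2\one$ on diagonals. By \eqref{eq:density}, $m_1,m_2\in[1-2\delta,1]$. Set
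\[
m=\tfrac13(m_1+2m_2),\qquad\theta=a(\tau-m\one).
\]

In the next two lemmas $s$ is a fixed skeleton, and $\Gamma=\partial s$, $\Pi=\Pi_\Gamma$, $q=q(s)$. By Lemma~\ref{le:algebra}, the defects can screen $s$ only through $\Pi\theta$. We therefore estimate
\[
v(\xi)=\langle\|\Pi\theta\|^2\rangle_\xi^{1/2}\qquad\text{and}\qquad v_s(\xi)=\langle\|\Pi\theta\|^2\rangle_{s,\xi}^{1/2}.
\]
For $\tau\in\cS$ let $k_\Gamma(\tau)$ be the least number of defects whose removal gives an element of $\cS(\Gamma)$. Put
\[
b(\xi)^2=\langle k_\Gamma\rangle_\xi+\delta\big(q+1+\Delta(\xi)\big).
\]

\begin{lemma}\label{le:reference}
We have $\E(v+b)\le C\sqrt{\delta(q+1+\E\Delta)}$.
\end{lemma}

\begin{proof}
The average of $k_\Gamma$ over the translates of any $\tau\in\cS$ is at most $C|\Gamma|\sum_jR_j^2\ell_j^3/\ell_{j+1}^2\le\delta q$. This gives the bound for $\E b$. It remains to show that $\E v\le C\,\E b$.

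Apply Lemma~\ref{le:two} with $A=E$ and $\cK^1=\cK^2=\cS$. Here $k\le k_\Gamma(\tau^1)+k_\Gamma(\tau^2)$, so for an absolute constant $C_1$
\begin{equation}\label{eq:coarse}
\langle\|\Pi(\theta^1-\theta^2)\|^2\rangle^{1/2}\le C_1\big(b(\xi^1)+b(\xi^2)+\sqrt\delta\,\|\xi^1-\xi^2\|\big).
\end{equation}
Let $M(\xi)=\langle\Pi\theta\rangle_\xi$. The case $\xi^1=\xi^2$ gives $v\le\|M\|+2C_1b$. In general, the right side of \eqref{eq:coarse} bounds $\|M(\xi^1)-M(\xi^2)\|$. So for a unit vector $f\in\cH_\Gamma$ the function
\[
\Phi_f(\xi)=\inf_{\xi'}\big[(f,M(\xi'))+C_1b(\xi')+C_1\sqrt\delta\,\|\xi-\xi'\|\big]
\]
is $C_1\sqrt\delta$-Lipschitz and satisfies $|\Phi_f-(f,M)|\le C_1b$. Let $f$ run through a $\frac12$-net of the unit sphere with at most $5^{\dim\cH_\Gamma}$ points. By \eqref{eq:conc},
\[
\E\|M-\E M\|\le4C_1\E b+2\,\E\max_f(\Phi_f-\E\Phi_f)\le4C_1\E b+C\sqrt{\delta\dim\cH_\Gamma}\le C\,\E b .
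\]
By the choice of $m$, the form $\E\langle\theta\rangle_\xi$ equals $t\one$ on axis edges and $-t\one$ on diagonals, where $t=\frac23(m_1-m_2)$. Its scalar product with $f$ is the sum of $t\,\one\cdot\curl f$ over the triangles $\{x,x+e_1,x+e_1+e_2\}$. If $f\in\cH_\Gamma$, at most $3|\Gamma|$ terms are non-zero. Hence $\|\E M\|\le C\delta\sqrt q\le C\,\E b$.
\end{proof}

Define
\[
H_s(\xi)=\inf_{\xi'}\big[v(\xi')+b(\xi')+\sqrt\delta\,\|\xi-\xi'\|\big].
\]
This function is $\sqrt\delta$-Lipschitz, and $0\le H_s\le v+b$.

\begin{lemma}\label{le:screening}
For every $\xi$ we have $v_s(\xi)\le C\big(H_s(\xi)+H_s(-\xi)+\sqrt{\delta\Delta_s(\xi)}\big)$.
\end{lemma}

\begin{proof}
Fix $g\in G$ and $\xi'\in\R^E$. Apply Lemma~\ref{le:two} with
\[
A=\{e:s_e=g\},\qquad\xi^1=\chi(g)\xi,\quad\cK^1=gs\,\cS(\Gamma),\qquad\xi^2=\xi',\quad\cK^2=\cS .
\]
Write $\kappa^1=gs\tau^1$ and $\kappa^2=\tau^2$. By \eqref{eq:sym}, $\tau^1$ has the law $\langle\cdot\rangle_{s,\xi}$, and $\mu_{\xi^1}(\cK^1)=e^{-\Delta_s(\xi)}$. On $A$ we have $\kappa^1=\tau^1$, so $k\le k_\Gamma(\tau^2)$. Furthermore,
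\[
2D=ma(gs-\one)+gs\theta^1-\theta^2 .
\]
The first term vanishes on $A$, and its image under $P$ has norm $m\sqrt q$. Lemma~\ref{le:algebra} therefore gives
\[
2\|1_AP1_{A^c}D\|\le\sqrt q+\|\Pi\theta^1\|+\|\Pi\theta^2\| .
\]
Also $1_A\theta^1=2\cdot1_AD+1_A\theta^2$ and $\|\Pi1_A\theta^2\|\le\|\Pi\theta^2\|$. We obtain
\[
\langle\|\Pi1_A\theta\|^2\rangle_{s,\xi}^{1/2}\le C\big(v(\xi')+b(\xi')+\sqrt\delta\,\|\chi(g)\xi-\xi'\|\big)+C\sqrt\delta\,\big(v_s(\xi)+\sqrt{\Delta_s(\xi)}\big).
\]
Take the infimum over $\xi'$, sum over $g$, and absorb the term $C\sqrt\delta\,v_s$ in the left side.
\end{proof}

For $\rho>0$ let $\cK_\rho$ be the set of configurations $s\tau$ with $s\in\cA$, $q(s)\le\rho N^2$ and $\tau\in\cS$.

\begin{theorem}\label{th:spin}
Let $\beta$ be large and $\eps\le c_0/\sqrt{\log\beta}$. Then $\E\Delta=o(N^2)$. Moreover, for every $\rho>0$, with $\P$-probability tending to one,
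\[
\mu_\xi(\cK_\rho^c)\le e^{-\beta\rho N^2/20}.
\]
\end{theorem}

\begin{proof}
Let $s\in\cA$, and keep the notation above. Since $a\tau=ma\one+\theta$, Lemma~\ref{le:algebra} gives
\begin{align*}
\|P(as\tau)\|^2-\|P(a\tau)\|^2&=m^2q+2m(P(as),s\theta)+(\theta,(sPs-P)\theta)\\
&\ge m^2q-2\sqrt q\,\|\Pi\theta\|-\|\Pi\theta\|^2\ \ge\ \tfrac12q-5\|\Pi\theta\|^2 .
\end{align*}
The weights $w_{\chi(s)\xi}(\tau)$ and $w_\xi(s\tau)$ have the same disorder term, and $\cS(\Gamma)\subset\cS$. By Jensen's inequality,
\begin{equation}\label{eq:peierls}
\log\frac{Z_\cS(\chi(s)\xi)}{Z_s(\xi)}\ge\log\Big\langle\frac{w_{\chi(s)\xi}(\tau)}{w_\xi(s\tau)}\Big\rangle_{s,\xi}\ge\frac\beta4q-3\beta v_s(\xi)^2 .
\end{equation}

Fix $\gamma>0$. With probability tending to one, the following three bounds hold for all $s\in\cA$ and both signs:
\begin{gather*}
\Delta\ge\E\Delta-\gamma N^2,\qquad\log\frac{Z_\cS(\chi(s)\xi)}{Z_\cS(\xi)}\le\frac\beta{16}q(s)+\gamma N^2,\\
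H_s(\pm\xi)\le\E H_s+\sqrt{2\delta(\beta q(s)+\gamma N^2)} .
\end{gather*}
The first holds because $\Delta$ is $C\beta N$-Lipschitz. The second is Lemma~\ref{le:IM}. By \eqref{eq:conc}, the third fails for a given $s$ with probability at most $2e^{-\beta q(s)-\gamma N^2}$, and the sum of these numbers tends to zero by Lemma~\ref{le:entropy}(i).

On this event, Lemmas~\ref{le:reference} and~\ref{le:screening} give, for large $N$,
\[
3\beta v_s^2\le C\beta^{-3}\big(\beta q(s)+\E\Delta+\Delta_s+\gamma N^2\big).
\]
The left side of \eqref{eq:peierls} is at most $\Delta_s-\E\Delta+\frac\beta{16}q(s)+2\gamma N^2$. As $\beta$ is large, we conclude that
\begin{equation}\label{eq:final}
\Delta_s\ge\frac12\E\Delta+\frac\beta8q(s)-3\gamma N^2\qquad\text{for all }s\in\cA .
\end{equation}
Sum over $s$ and use Lemmas~\ref{le:decomp} and~\ref{le:entropy}(i):
\[
1\le\sum_{s\in\cA}e^{-\Delta_s}\le\exp\big(-\tfrac12\E\Delta+3\gamma N^2+o(N^2)\big).
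\]
Since $\gamma$ is arbitrary, $\E\Delta=o(N^2)$. Summing only over $q(s)>\rho N^2$ gives
\[
\mu_\xi(\cK_\rho^c)\le\exp\big(-\beta\rho N^2/16+3\gamma N^2+o(N^2)\big),
\]
and the second claim follows by taking $\gamma$ small.
\end{proof}

\begin{corollary}[Long range order]
For any two edges $e,e'$ of the lattice, $\liminf_{N\to\infty}\E\mu_\xi(\kappa_e=\kappa_{e'})\ge1-2\beta^{-4}$.
\end{corollary}

\begin{proof}
Let $\kappa\in\cK_\rho$. By \eqref{eq:density} and Lemma~\ref{le:algebra}(i), the fraction of translates of the pair $e,e'$ on which $\kappa$ disagrees is at most $2\delta+C_{e,e'}\rho$. Use translation invariance, and let $N\to\infty$ and then $\rho\to0$.
\end{proof}

\section{Relation between gradient measures and the spin model}\label{sec:relation}

We now allow all $h$, and identify $E_N$ with the edge set of the torus. The image of $\partial\Lambda_N$ in $T$ is called the \emph{seam}. For an affine space $\mathcal D$ of forms let
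\[
\cZ_N(\mathcal D)=\sum_{\kappa\in G^{E_N}}\exp\Big(-\frac\beta2\dist(a\kappa,\mathcal D)^2+\beta\sum_e(h+\eps\xi_e)\chi(\kappa_e)\Big).
\]
Let $\cC^u$ consist of the forms $u+\nabla\varphi$ with $\varphi$ periodic, and $\cC^u_0$ of those with $\varphi=0$ on the seam. Then $\cC^u_0\subset\cC^u\subset\cC$, so $\cZ_N(\cC^u_0)\le\cZ_N(\cC^u)\le\cZ_N(\cC)$. Gaussian integration gives $Z_N^u=c_N\cZ_N(\cC^u_0)$. For $h=0$ we have $\cZ_N(\cC)=Z(\xi)$. Put $F_N(u,h)=N^{-2}\E\log\cZ_N(\cC^u)$.

\begin{lemma}\label{le:limit}
The limit defining $\sigma$ exists and is continuous in $u$, and $F_N(u,h)\to-\sigma(u,h)$ locally uniformly in $u$. The function $\sigma(\cdot,h)$ is convex along lines whose direction has rank one. Finally, $N^{-2}\E\log\cZ_N(\cC)\to p(h)$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:dist}
\dist(a\kappa,\cC^u)^2=\|P(a\kappa)\|^2+\|\Pi_\emptyset(a\kappa)-u\|^2,
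\end{equation}
and the tilts $\Pi_\emptyset(a\kappa)$ lie in a bounded subset of $\R^{n\times2}$. Hence the $F_N$ are locally Lipschitz in $u$ and tend to $-\infty$ as $|u|\to\infty$, both uniformly in $N$. Covering the bounded set by a fine net also gives $N^{-2}\E\log\cZ_N(\cC)=\max_uF_N(u,h)+o(1)$. Here \eqref{eq:conc} allows us to exchange the expectation with a finite maximum. It therefore suffices to prove that
\begin{equation}\label{eq:glue}
\liminf_{M\to\infty}M^{-2}\E\log\cZ_M\big(\cC_0^{(u+u')/2}\big)\ge\tfrac12\big(F_N(u,h)+F_N(u',h)\big)-o(1)\qquad(N\to\infty)
\end{equation}
whenever $u-u'$ has rank at most one. The case $u=u'$ gives convergence, and the general case gives convexity.

For $\kappa\in G^{E_N}$ let $\varphi_\kappa$ be the periodic field with $\varphi_\kappa(0)=0$ that attains the distance in \eqref{eq:dist}. Then $|\varphi_\kappa|\le CN^2$. Classify $\kappa$ by the integer parts of $\varphi_\kappa$ on the seam. There are at most $e^{CN\log N}$ classes. The logarithm of the contribution of a class to $\cZ_N(\cC^u)$ is $C\beta N$-Lipschitz in $\xi$. By \eqref{eq:conc}, there is a deterministic class for which its expectation is at least $N^2F_N(u,h)-o(N^2)$. Replace $\varphi_\kappa$ on the seam by its integer part. This changes the energy by $O(N^{3/2})$, and all fields of the class now agree on the seam. Do the same for $u'$.

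Write $u-u'=2w\otimes\omega$ with a unit vector $\omega\in\R^2$. On $\Lambda_M$ let
\[
l(x)=\tfrac12(u+u')x+w\min\big\{\dist(x\cdot\omega,2\sqrt M\,\Z),\ \dist(x,\partial\Lambda_M)\big\}.
\]
Tile the plane by translates of $\Lambda_N$. Say that a tile has type $u$ if it and its neighbors lie in $\Lambda_M$ and $l$ has gradient $u$ on all of them. Define type $u'$ in the same way. If $u\ne u'$, each type covers a fraction of $\Lambda_M$ tending to $\frac12$. If $u=u'$, there is a single type and the fraction tends to one. On each tile with a type, let $\kappa$ range over the corresponding class and use the test field $l+\varphi_\kappa$. These fields match on common sides. Elsewhere take $\kappa=\one$ and the test field $l$. The remaining $o(M^2)$ edges each have energy bounded independently of $M$. The sum over $\kappa$ factorizes over the tiles, which gives \eqref{eq:glue}.
\end{proof}

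\begin{proof}[Proof of Theorem~\ref{th:main}(a), (b) and of Theorem~\ref{th:even}]
Apply Lemma~\ref{le:reference} to the skeleton $s=\one$, for which $\Gamma=\emptyset$ and $q=0$. By Theorem~\ref{th:spin}, $\E v=o(N)$. Since $v\le CN$, also $\E v^2=o(N^2)$.

Let $g\in G$ satisfy $\chi(g)h\ge0$. In $\cZ_N(\cC^{mag})$ keep only the configurations $g\tau$ with $\tau\in\cS$. By \eqref{eq:dist} their squared distance is $\|P(a\tau)\|^2+\|\Pi_\emptyset\theta\|^2$, and $\sum_e\chi(\tau_e)\ge2N^2$ by \eqref{eq:density}. Jensen's inequality gives
\[
\log\cZ_N(\cC^{mag})\ge\log Z_\cS(\chi(g)\xi)-\tfrac\beta2v(\chi(g)\xi)^2+2\beta|h|N^2 .
\]
By Theorem~\ref{th:spin} and Lemma~\ref{le:limit}, $N^{-2}\E\log Z_\cS\to p(0)$. Let $m_*\ge1-2\delta$ be a limit point of $m=m(N)$. Then
\begin{equation}\label{eq:phases}
-\sigma(m_*ag,h)\ge p(0)+2\beta|h|\qquad\text{whenever }\chi(g)h\ge0 .
\end{equation}
This proves (a). For $h=0$ it shows that $m_*ag$ and $-m_*ag$ both minimize $\sigma(\cdot,0)$. Their difference has rank one, so the whole segment between them consists of minimizers. This proves (b), and in particular $-\sigma(0,0)=p(0)$.

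If $n=2$, then $\chi(-g)=\chi(g)$. So for any $h$ we can choose $g$ such that \eqref{eq:phases} holds for both $g$ and $-g$. Convexity along the segment gives $-\sigma(0,h)\ge p(0)+2\beta|h|$, which is Theorem~\ref{th:even}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(c)]
Suppose that $\mu[\xi]$ is such a measure, with tilt $u=t\,ag$ and $|t|\le9/10$. Sample $\xi$, then $\eta=\nabla\varphi$ from $\mu[\xi]$, and then independent spins $\kappa_e$ with probabilities proportional to the terms of \eqref{eq:V} at $\eta_e$. Probabilities below refer to this joint law, and norms are taken over $E_N$.

Let $\mathcal D^\eta$ be the affine space through $\eta|_{E_N}$ parallel to $\cC_0^u$. Condition on $\xi$ and on the heights outside the interior of $\Lambda_N$, modulo constants. This fixes $\mathcal D^\eta$. By the Gibbs property, the conditional law of $\kappa|_{E_N}$ is given by the normalized terms of $\cZ_N(\mathcal D^\eta)$. Given also $\kappa$, the form $\eta|_{E_N}$ is the projection of $a\kappa$ onto $\mathcal D^\eta$ plus a centered Gaussian with covariance $\beta^{-1}$ in $n(N-1)^2$ dimensions.

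We first compare $\mathcal D^\eta$ with $\cC_0^u$. Let $\eta^R_e$ be the average of $\eta_{e+z}$ over $z\in\{0,\dots,R-1\}^2$. By the mean ergodic theorem, $\eta^R_e\to u_e$ in $L^2$ as $R\to\infty$. The field $\psi_R(x)=\varphi(x)-R^{-2}\sum_z\varphi(x+z)$ is stationary and square integrable, and $\nabla\psi_R=\eta-\eta^R$. Setting $\psi_R$ to zero on $\partial\Lambda_N$ affects only $O(N)$ edges. So the mean of $\dist(\mathcal D^\eta,\cC_0^u)^2$ is at most twice the mean of $\|\eta^R-u\|^2$, plus $O_R(N)$. As $R$ is arbitrary, this mean is $o(N^2)$. Hence, with probability tending to one,
\[
\dist(a\kappa,\mathcal D^\eta)^2=\dist(a\kappa,\cC_0^u)^2+o(N^2)\ge\|P(a\kappa)\|^2-o(N^2)\qquad\text{for all }\kappa .
\]
By (b), Lemma~\ref{le:limit} and \eqref{eq:conc}, we also have $\log\cZ_N(\cC_0^u)=\log Z(\xi)+o(N^2)$ in probability. Therefore, with probability tending to one, $\cZ_N(\mathcal D^\eta)\ge e^{-o(N^2)}Z(\xi)$ and the conditional law of $\kappa$ is at most $e^{o(N^2)}\mu_\xi$. By Theorem~\ref{th:spin}, for each $\rho>0$ we have $\kappa=s\tau\in\cK_\rho$ with probability tending to one.

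Next, $Z(\xi)\ge w_\xi(\one)\ge\exp(-\beta\eps\sum_e|\xi_e|)$. There are at most $4^{3N^2}$ configurations, and $\sum_e|\xi_e|\le4N^2$ with probability tending to one. A union bound thus gives $\dist(a\kappa,\mathcal D^\eta)^2\le C(\eps+\beta^{-1})N^2$ with probability tending to one. Adding the Gaussian part and using \eqref{eq:density}, we get
\[
\|\eta-as\|^2\le C(\eps+\beta^{-1})N^2
\]
with probability tending to one.

Choose $R$ so large that, for every $N$, $\|\eta^R-u\|^2\le N^2/\beta$ with probability at least $\frac12$. Take $\rho=1/(\beta R^2)$. For large $N$ all the above events occur together with positive probability. Let $E'$ be the set of edges located in $\{0,\dots,N-R\}^2$. Averaging over $z$ is a contraction from $\ell^2(E_N)$ to $\ell^2(E')$. It changes $as$ only within distance $2R$ of $\partial s$, hence on at most $CR^2\rho N^2$ edges. Consequently
\[
\sum_{e\in E'}|u_e-a_es_e|^2\le C(\eps+\beta^{-1})N^2 .
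\]
Each term on the left is at least $(1-|t|)^2\ge1/100$. This is a contradiction when $\beta_0$ is large and $c_0$ is small.
\end{proof}

\end{document}
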